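\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathrm{HH}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\Abar}{\overline{A}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

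\title{Hochschild homology and smoothness: vanishing in a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The smoothness criterion of Avramov and Vigu\'e-Poirrier requires Hochschild homology to vanish in
two degrees of opposite parity. We show that one degree suffices for smoothable singularities and
for local complete intersections over any field: their Hochschild homology is nonzero in every
degree. Over an arbitrary noetherian base, we determine all flat local complete intersections with
a vanishing Hochschild homology group. For arbitrary singularities we obtain partial results. We
exclude the first possible gap in characteristic zero, and in characteristic $p$ we construct
infinitely many classes of the missing parity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hochschild homology detects the singularities of a commutative algebra. If $R$ is smooth over a
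field $k$, then $\HH_n(R/k)\cong\Omega^n_{R/k}$ by Hochschild, Kostant, and
Rosenberg~\cite{hkr}, so these groups vanish for large $n$. The converse, conjectured by
Rodicio~\cite{rodicio-smooth}, was proved by Avramov and Vigu\'e-Poirrier~\cite{avp} and, in
characteristic $0$, by the Buenos Aires Cyclic Homology group~\cite{bach}. In its sharp form it
says that an algebra essentially of finite type is smooth if its Hochschild homology vanishes in
one even and one odd degree. This was extended to flat algebras over noetherian rings by
Rodicio~\cite{rodicio-two}. See the work of Avramov and Iyengar~\cite{ai-finite,ai-gaps} for
versions with coefficients and for cohomology.

Over a general base, both parities are needed. Larsen and Lindenstrauss~\cite{ll} showed that the
ring of integers of a number field has no Hochschild homology over $\mathbf Z$ in positive even
degrees, although it is usually ramified. This example does not live over a field, and the results
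above leave the following question open.

\begin{question*}
Let $R$ be essentially of finite type over a field $k$. If $\HH_n(R/k)=0$ for a single
$n\geq 0$, is $R$ smooth?
\end{question*}

Here is where parity enters the classical argument. Suppose that $R$ is local and not smooth, and
let $e$ be the minimal number of generators of $\Omega^1_{R/k}$. Hochschild homology is computed
by a minimal complex with exterior generators $x_1,\ldots,x_e$ in degree $1$, divided power
generators $y_1,\ldots,y_c$ in degree $2$, and possibly more in higher degrees. Here $c\geq 1$ is
the number of equations of the singularity (Construction~\ref{const:invariants}). The monomials
$$x_1\cdots x_n\quad(n\leq e)\qquad\text{and}\qquad x_1\cdots x_e\,\gamma_j(y_1)\quad(j\geq 0)$$
are cycles. They are not boundaries, since they are nonzero modulo the maximal ideal. So gaps can
only occur in degrees $e+1,e+3,e+5,\ldots$. The same method cannot reach these degrees in general:
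for $\mathbf Q[x]/(x^2)$, every cycle in such a degree vanishes modulo the maximal ideal.

Our first result produces the missing classes from a deformation. The cycles above extend over the
total space of a smoothing. They become torsion there, and the torsion contributes to the homology
of the special fiber one degree higher.

\begin{theorem}[Theorem~\ref{thm:smoothing}]\label{thm:A}
Let $R$ be a local algebra essentially of finite type over a field $k$. If $R$ is smoothable but
not smooth, then $\HH_n(R/k)\neq 0$ for every $n\geq 0$. Moreover, for $j\geq 0$, both
$\HH_{e+2j}(R/k)$ and $\HH_{e+2j+1}(R/k)$ have length at least $\binom{c+j-1}{j}$.
\end{theorem}

There is no restriction on the characteristic. The deformation may be over a base of mixed
characteristic, and it need only lower the embedding dimension.

For complete intersections we can work over any base and with any coefficients. The next theorem
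shows that the mechanism behind the example of Larsen and Lindenstrauss is the only source of gaps.

\begin{theorem}[Theorem~\ref{thm:ci}]\label{thm:B}
Let $K\rightarrow R$ be a flat local homomorphism of noetherian local rings, essentially of finite
type and not smooth, whose closed fiber is a complete intersection. For a nonzero finitely
generated $R$-module $M$, the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $\HH_n(R/K;M)=0$ for some $n\geq 0$;
\item[{\em (b)}] $c=1$, and the Jacobian ideal $\Fitt_{e-1}(\Omega^1_{R/K})$ is generated by an
$M$-regular sequence of length $e$;
\item[{\em (c)}] for $n\geq 0$, the group $\HH_n(R/K;M)$ vanishes exactly when
$n\in\{e+1,e+3,e+5,\ldots\}$.
\end{enumerate}
These conditions never hold if $K$ is artinian.
\end{theorem}

The Hochschild homology of complete intersections has been described by an explicit complex since
the work of Wolffhardt~\cite{wolffhardt}. We lift this complex to a regular ring over which the
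Jacobian matrix is generic, and apply the rigidity theorem of Auslander~\cite{auslander} and
Lichtenbaum~\cite{lichtenbaum}. After localization, the two theorems give the following answer to
the question.

\begin{corollary}
Let $R$ be essentially of finite type over a field $k$. Suppose that the local ring at each generic
point of the non-smooth locus is smoothable or a complete intersection. If $\HH_n(R/k)=0$ for one
$n\geq 0$, then $R$ is smooth.
\end{corollary}

We do not answer the question for singularities which are neither smoothable nor complete
intersections. For these we prove two weaker statements. The first removes the lowest possible
gap.

\begin{theorem}[Theorem~\ref{thm:first}]\label{thm:C}
Let $R$ be any non-smooth local algebra essentially of finite type over a field $k$ of
characteristic $0$. Then $\HH_n(R/k)\neq 0$ for $0\leq n\leq e+2$.
\end{theorem}

The second shows that in characteristic $p$ one parity already detects smoothness.

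\begin{theorem}[Theorem~\ref{thm:charp} and Corollary~\ref{cor:parity}]\label{thm:D}
Let $R$ be any non-smooth local algebra essentially of finite type over a field $k$ of
characteristic $p>0$. Then $\HH_n(R/k)\neq 0$ whenever
$$n=e+2(p-1)c+3+2pi,\qquad i\geq 0.$$
In particular, $\HH_n(R/k)$ is nonzero for infinitely many $n$ of each parity.
\end{theorem}

\paragraph{Outline.} Section~\ref{sec:minimal} recalls the minimal complex and the classical
cycles. Smoothings are treated in Section~\ref{sec:smoothings} and complete intersections in
Section~\ref{sec:ci}. The results on arbitrary singularities are in Sections~\ref{sec:first}
and~\ref{sec:charp}.

\paragraph{Notation.} Rings are commutative and noetherian. A \emph{local algebra}
$K\rightarrow R$ is a flat local homomorphism essentially of finite type, and smooth means
essentially smooth. We write $\mfrak$ and $\kappa$ for the maximal ideal and residue field of $R$.
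For an $R$-module $M$ we set $\HH_n(R/K;M)=\Tor_n^{R\otimes_KR}(R,M)$, and we omit $M$ when $M=R$.
These groups commute with localization. Lengths may be infinite.

\section{The minimal Hochschild complex}\label{sec:minimal}

The material in this section is known; see~\cite{avp,ai-finite}. We give the construction because
we need it in families.

\begin{construction}\label{const:invariants}
Let $K\rightarrow R$ be a local algebra. Let $A$ be the localization of $R\otimes_KR$ at the kernel
of $R\otimes_KR\rightarrow R\rightarrow\kappa$. It is flat over $R$ through the left factor. Set
$\Abar=\kappa\otimes_RA$. Let $e$ be the embedding dimension of $\Abar$, and let $c$ be the
minimal number of relations in a minimal Cohen presentation of its completion.

Write the closed fiber of $K\rightarrow R$ as $\mathcal O_{Y,y}$, with $Y$ of finite type over the
residue field of $K$. Then $\Abar$ is the local ring of $Y_\kappa$ at the canonical rational point
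over $y$. By the standard properties of extension of the ground field, we have the following.
\begin{enumerate}
\item[(i)] $e=\dim_\kappa(\Omega^1_{R/K}\otimes_R\kappa)$ and
$\dim\Abar=\dim_yY\geq\dim\mathcal O_{Y,y}$.
\item[(ii)] $R$ is smooth over $K$ if and only if $\Abar$ is regular, that is, if and only if
$c=0$. Otherwise, $e>\dim\Abar$.
\item[(iii)] $\mathcal O_{Y,y}$ is a complete intersection if and only if $\Abar$ is.
\end{enumerate}
\end{construction}

We write $B\langle X\rangle$ for a Tate construction over a ring $B$~\cite{tate}. It has exterior
variables in odd degrees and divided power variables in positive even degrees, and $X_n$ is the set
of variables of degree $n$. The acyclic closure $\Abar\langle X\rangle$ of $\kappa$ is the
resolution obtained by killing a minimal set of homology generators at each stage. We use the
following facts from~\cite[Secs.~6.3, 7.1, and~7.3]{avramov}. The acyclic closure is a minimal
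resolution, by a theorem of Gulliksen and Schoeller. One has $|X_1|=e$ and $|X_2|=c$. If $\Abar$
is a complete intersection, then $X_n$ is empty for $n\geq 3$; otherwise $X_3$ is nonempty.

\begin{proposition}\label{prop:minimal}
There is a Tate construction $C=R\langle X\rangle$, on the same variables as the acyclic closure
of $\kappa$ over $\Abar$, such that
\begin{enumerate}
\item[{\em (a)}] $\H_n(C\otimes_RM)\cong\HH_n(R/K;M)$ for every $R$-module $M$;
\item[{\em (b)}] $\partial C\subseteq\mfrak C$ and $\partial X_1=0$;
\item[{\em (c)}] for $t$ in the maximal ideal of $K$, the complex $C/tC$ computes the Hochschild
homology of $R/tR$ over $K/tK$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a resolution $U=A\langle X\rangle$ of $R$ over $A$ for which $\kappa\otimes_RU$ is the
acyclic closure. Let $\afrak$ be the kernel of $A\rightarrow R$. Since $A=R\oplus\afrak$ as an
$R$-module, $\kappa\otimes_R\afrak$ is the maximal ideal of $\Abar$. Choose $X_1$ to kill a
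minimal set of generators of $\afrak$.

Let $n\geq 2$, and suppose that $U'=A\langle X_{<n}\rangle$ has been constructed with
$\H_0(U')=R$ and $\H_i(U')=0$ for $0<i<n-1$. The kernel of $U'\rightarrow R$ is a complex of flat
$R$-modules with no homology below degree $n-1$. Therefore,
$$\kappa\otimes_R\H_{n-1}(U')\cong\H_{n-1}(\kappa\otimes_RU').$$
The ideal $\afrak$ annihilates $\H_{n-1}(U')$, so this is a finitely generated $R$-module. Choose
$X_n$ to kill a minimal set of generators. These reduce to a basis of the right-hand side, which
completes the induction.

Set $C=U\otimes_AR$. Part (a) is immediate. Part (b) holds because the acyclic closure is minimal
and $\partial X_1\subseteq\afrak$ in $U$. For (c), the terms of $U$ and the module $R$ are flat
over $K$, so $U/tU$ is a free resolution of $R/tR$ over $A/tA$.
\end{proof}

Write $X_1=\{x_1,\ldots,x_e\}$ and $X_2=\{y_1,\ldots,y_c\}$, and set
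$$\partial y_a=\sum_{i=1}^e\varphi_{ia}x_i,\qquad\omega=x_1\cdots x_e.$$
The matrix $\varphi$ presents $\H_1(C)=\Omega^1_{R/K}$, so its entries generate
$J=\Fitt_{e-1}(\Omega^1_{R/K})$. We write $\Lambda^i$ for the $i$th exterior power of the free
module on $X_1$, and $\Gamma^j$ for the $j$th divided power of the free module on $X_2$. For
$v\in\Gamma^1$ we have $\partial\gamma_j(v)=\partial(v)\gamma_{j-1}(v)$.

\begin{lemma}[The classical cycles]\label{lem:classical}
Let $M$ be a nonzero finitely generated $R$-module.
\begin{enumerate}
\item[{\em (a)}] If $C_n$ contains a cycle which is not in $\mfrak C$, then
$\HH_n(R/K;M)\neq 0$.
\item[{\em (b)}] The elements of $\Lambda^n$ and of $\omega\Gamma^j$ are cycles.
\item[{\em (c)}] If $R$ is not smooth, then $\HH_n(R/K;M)\neq 0$ for $0\leq n\leq e$ and for
$n=e+2j$ with $j\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\notin\mfrak C$ be a cycle and let $m\in M\setminus\mfrak M$. The cycle $u\otimes m$ is not
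in $\mfrak(C\otimes_RM)$, which contains all boundaries. This proves (a). For (b), use that
$\partial x_i=0$ and that $\partial\Gamma^j\subseteq\Lambda^1\Gamma^{j-1}$ is annihilated by
$\omega$. Part (c) follows since $c\geq 1$.
\end{proof}

\section{Smoothings}\label{sec:smoothings}

\begin{definition}
Let $R$ be a non-smooth local algebra over a field $k$. A \emph{deformation} of $R$ is a local
algebra $V\rightarrow S$ with an isomorphism $S/tS\cong R$ of $k$-algebras, where $V$ is a
discrete valuation ring with uniformizer $t$ and residue field $k$. It is a \emph{smoothing} if
$S[1/t]$ is smooth over $V[1/t]$, and $R$ is \emph{smoothable} if it has a smoothing. A
deformation \emph{lowers the embedding dimension} if $(\Omega^1_{S/V})_\qfrak$ can be generated
by fewer than $e$ elements for every prime $\qfrak$ of $S$ not containing $t$.
\end{definition}

The ring $\Abar$ is the same for $V\rightarrow S$ and for $k\rightarrow R$. Hence so are $e$ and
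$c$.

\begin{lemma}
A smoothing lowers the embedding dimension.
\end{lemma}

\begin{proof}
Write $S$ as the local ring at a point $y$ of a $V$-scheme of finite type, and let $\qfrak$ be a
prime not containing $t$. By smoothness, $(\Omega^1_{S/V})_\qfrak$ is free, and its rank is the
dimension of the generic fiber at $\qfrak$. By upper semicontinuity of fiber dimension, this is at
most the dimension of the special fiber at $y$. The latter is $\dim\Abar<e$.
\end{proof}

The classes of Lemma~\ref{lem:classical} in degrees at least $e$ are supported where the embedding
dimension is maximal.

\begin{lemma}\label{lem:support}
Let $K\rightarrow R$ be a local algebra and let $\qfrak$ be a prime of $R$ not containing $J$.
Every element of $\omega\Gamma^j$ is a boundary in $C_\qfrak$.
\end{lemma}

\begin{proof}
Choose $i$ such that some $\varphi_{ia}$ is a unit in $R_\qfrak$. Let $\lambda$ be the linear form
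on $\Gamma^1$ with $\lambda(y_a)=\varphi_{ia}$ for all $a$, and let $\omega_i$ be the product of
the $x_l$ with $l\neq i$. For $g\in\Gamma^{j+1}$,
$$\partial(\omega_ig)=\pm\,\omega\,\iota_\lambda(g),$$
where $\iota_\lambda\colon\Gamma^{j+1}\rightarrow\Gamma^j$ is contraction by $\lambda$. This
contraction is dual to multiplication by $\lambda$ from $\Sym^j$ to $\Sym^{j+1}$ of the dual
module. Over $R_\qfrak$, the form $\lambda$ is part of a basis, so multiplication by $\lambda$ is
split injective. Thus $\iota_\lambda$ is surjective over $R_\qfrak$.
\end{proof}

\begin{theorem}\label{thm:smoothing}
Let $R$ be a non-smooth local algebra over a field $k$. Suppose that $R$ has a deformation which
lowers the embedding dimension. Then $\HH_n(R/k)\neq 0$ for all $n\geq 0$, and
$$\length\HH_n(R/k)\geq\binom{c+j-1}{j}\qquad\text{for $n=e+2j$ and $n=e+2j+1$, $j\geq 0$.}$$
\end{theorem}

\begin{proof}
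Let $V\rightarrow S$ be the deformation and let $C$ be the complex attached to it by
Proposition~\ref{prop:minimal}, so that $C/tC$ computes $\HH(R/k)$. The degrees $n\leq e$ are
covered by Lemma~\ref{lem:classical}. Fix $j\geq 0$ and put $b=\binom{c+j-1}{j}\geq 1$.

Let $Z\subseteq\H_{e+2j}(C)$ be the image of $\omega\Gamma^j$. The differential of
$C\otimes_S\kappa$ is zero, and the composite
$$Z\rightarrow\H_{e+2j}(C/tC)\rightarrow C_{e+2j}\otimes_S\kappa$$
has image $\omega\Gamma^j\otimes_S\kappa$, which has dimension $b$. This proves the bound for
$n=e+2j$. It also shows that $\length(Z/tZ)\geq b$.

By hypothesis, a prime of $S$ which does not contain $t$ does not contain
$\Fitt_{e-1}(\Omega^1_{S/V})$. So $Z[1/t]=0$ by Lemma~\ref{lem:support}. Since $Z$ is finitely
generated, a power of $t$ annihilates it. As $t$ is a nonzerodivisor on $C$, the connecting map
gives a surjection
$$\HH_{e+2j+1}(R/k)\twoheadrightarrow\ker\bigl(t\colon\H_{e+2j}(C)\rightarrow\H_{e+2j}(C)\bigr).$$
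The target contains $Z[t]=\{z\in Z: tz=0\}$. If $Z[t]$ has infinite length, we are done. Otherwise
$Z$ has finite length, because $t$ acts nilpotently on it. In that case
$\length Z[t]=\length(Z/tZ)\geq b$.
\end{proof}

\begin{example}
The bound can be attained in all degrees at once. For the local ring of the node $xy=0$ we have
$e=2$ and $c=1$. The Koszul complex on the two partial derivatives has homology $k$ in degrees $0$
and $1$, and no homology in degree $2$. It follows from the description of $C$ in the next section
that $\HH_n(R/k)\cong k$ for all $n\geq 2$.
\end{example}

\begin{remark}
Suppose that $R$ is a non-smooth local $k$-algebra with a gap, and let $V\rightarrow S$ be any
deformation. Then no prime minimal over $\Fitt_{e-1}(\Omega^1_{S/V})$ contains $t$. Indeed,
localizing at such a prime would contradict Theorem~\ref{thm:smoothing}. Thus every component of
the locus of embedding dimension $e$ dominates the base, in every deformation of $R$.
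\end{remark}

\section{Complete intersections}\label{sec:ci}

We use the rigidity of $\Tor$~\cite{auslander,lichtenbaum}: if $N$ and $M$ are finitely generated
modules over a regular local ring $P$ and $\Tor_1^P(N,M)=0$, then $\Tor_i^P(N,M)=0$ for all
$i\geq 1$.

\begin{lemma}\label{lem:rigid}
Let $P$ be a regular local ring, $D$ a complex of finite free $P$-modules in nonnegative degrees,
and $M$ a nonzero finitely generated $P$-module. If $\H_1(D\otimes_PM)=0$, then $\H_1(D)=0$.
\end{lemma}

\begin{proof}
The K\"unneth spectral sequence gives an exact sequence
$$\Tor_2^P(\H_0(D),M)\rightarrow\H_1(D)\otimes_PM\rightarrow\H_1(D\otimes_PM)
\rightarrow\Tor_1^P(\H_0(D),M)\rightarrow 0.$$
The hypothesis forces $\Tor_1$ to vanish, and then $\Tor_2$ vanishes by rigidity. So
$\H_1(D)\otimes_PM=0$, and we conclude by Nakayama's lemma.
\end{proof}

\begin{construction}
Let $z=(z_{ia})$ be an $e\times c$ matrix over a ring $P$. Form the Tate construction
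$P\langle x_1,\ldots,x_e,y_1,\ldots,y_c\rangle$ with $\partial x_i=0$ and
$\partial y_a=\sum_iz_{ia}x_i$. No relation among the $z_{ia}$ is needed for $\partial^2=0$. Give
$\Lambda^i\Gamma^l$ weight $i+l$. The differential preserves weight.

For $j\geq 1$, let $D(z,j)$ be the summand of weight $e+j-1$, reindexed so that
$$D(z,j)_i=\Lambda^{e-i}\Gamma^{j-1+i},\qquad 0\leq i\leq e.$$
The term $D(z,j)_i$ lies in degree $e+2j-2+i$ of the Tate construction. If $c=1$, then $D(z,j)$ is
isomorphic to the Koszul complex on the entries of $z$.
\end{construction}

\begin{lemma}\label{lem:generic}
Let $P_0$ be a regular local ring and let $P=P_0[[z_{ia}]]$, where $z$ is an $e\times c$ matrix of
indeterminates with $e\geq 1$ and $c\geq 2$. Then $\H_1(D(z,j))\neq 0$ for all $j\geq 1$.
\end{lemma}

\begin{proof}
Put $v=z_{12}y_1-z_{11}y_2$ and $w=x_2\cdots x_e\,\gamma_j(v)\in D(z,j)_1$. The coefficient of
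$x_1$ in $\partial v$ is zero, so $\partial w=0$. Now reduce modulo the $z_{ia}$ with $i\geq 2$.
Every boundary becomes a multiple of $x_1$. The element $w$ does not, since the coefficient of
$x_2\cdots x_e\,\gamma_j(y_1)$ in it is $z_{12}^j\neq 0$. So $w$ is not a boundary.
\end{proof}

\begin{theorem}\label{thm:ci}
Let $K\rightarrow R$ be a non-smooth local algebra whose closed fiber is a complete intersection,
and let $M$ be a nonzero finitely generated $R$-module. Conditions {\em (a)}, {\em (b)}, and
{\em (c)} of Theorem~\ref{thm:B} are equivalent. They fail if $K$ is artinian.
\end{theorem}

\begin{proof}
Here $C=R\langle X_1,X_2\rangle$ is the Tate construction attached to the matrix $\varphi$.

Assume (a). By Lemma~\ref{lem:classical}, $n=e+2j-1$ for some $j\geq 1$. Hence
$\H_1(D(\varphi,j)\otimes_RM)=0$. By Cohen's structure theorem, $\widehat R$ is a quotient of a
complete regular local ring $P_0$. Since $\varphi_{ia}\in\mfrak$, the quotient map extends to a
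surjection $P=P_0[[z_{ia}]]\rightarrow\widehat R$ with $z_{ia}\mapsto\varphi_{ia}$. The completion
$\widehat M$ is a nonzero finitely generated $P$-module, and
$$\H_1(D(z,j)\otimes_P\widehat M)\cong\H_1(D(\varphi,j)\otimes_RM)\otimes_R\widehat R=0.$$
Lemma~\ref{lem:rigid} gives $\H_1(D(z,j))=0$, so $c=1$ by Lemma~\ref{lem:generic}. Now
$D(\varphi,j)$ is the Koszul complex on $\varphi_{11},\ldots,\varphi_{e1}$. Its first homology
with coefficients in $M$ vanishes, so this sequence is $M$-regular. This proves (b).

Assume (b). The depth of $J$ on $M$ is $e$, so the Koszul cochain complex
$$\Lambda^0\otimes M\rightarrow\Lambda^1\otimes M\rightarrow\cdots\rightarrow\Lambda^e\otimes M$$
of $\varphi$ is exact except at its last term. For $r\geq e$, the weight $r$ summand of
$C\otimes_RM$ is this complex, with its last term in degree $2r-e$. For $r<e$, the weight $r$
summand is the truncation ending at $\Lambda^r\otimes M$, which has homology only in degree $r$.
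So there is no homology in degrees $e+1,e+3,\ldots$. Together with Lemma~\ref{lem:classical}, this
proves (c). Clearly (c) implies (a).

Finally, if $K$ is artinian, then $\dim R\leq\dim\Abar<e$ by Construction~\ref{const:invariants}.
Thus $\mfrak$ contains no $M$-regular sequence of length $e$.
\end{proof}

\begin{example}
Gaps occur for every $e\geq 1$. Let $R$ be the local ring of $k[s_1,\ldots,s_e]$ at the origin,
and let $g\in\mfrak^2$ have an isolated critical point there. View $R$ as an algebra over
$K=k[t]_{(t)}$ by $t\mapsto g$. Then $c=1$, and $J$ is generated by the regular sequence of
partial derivatives of $g$. So condition (b) holds with $M=R$.
\end{example}

\section{The first possible gap}\label{sec:first}

In characteristic $0$, the degree $e+1$ can be handled with no hypothesis on the singularity. We
need two classical results. The first is Quillen's decomposition~\cite{quillen}
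$$\HH_n(R/k)\cong\bigoplus_r\H_{n-r}(\Lambda^r\L_{R/k})$$
for an algebra $R$ over a field $k$ of characteristic $0$. The second is Serre's theorem on
partial Euler characteristics~\cite{serre,lichtenbaum}: if $Q$ is a regular local ring containing
a field, $N$ is a finitely generated $Q$-module, and $B$ is a $Q$-module of finite length, then
$$\sum_{i\geq 1}(-1)^{i-1}\length\Tor_i^Q(N,B)\geq 0.$$

\begin{lemma}\label{lem:length}
For $Q$ and $B$ as above and a nonzero ideal $I\subseteq Q$, we have
$\length(I\otimes_QB)\geq\length B$.
\end{lemma}

\begin{proof}
The ranks in a finite free resolution of $I$ have alternating sum $1$. Hence
$$\sum_{i\geq 0}(-1)^i\length\Tor_i^Q(I,B)=\length B.$$
Now apply Serre's theorem.
\end{proof}

\begin{theorem}\label{thm:first}
Let $R$ be a non-smooth local algebra over a field $k$ of characteristic $0$. Then
$\HH_n(R/k)\neq 0$ for $0\leq n\leq e+2$.
\end{theorem}

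\begin{proof}
By Lemma~\ref{lem:classical} and Quillen's decomposition, it is enough to show that
$\H_1(\Lambda^e\L_{R/k})\neq 0$. We may localize at a prime minimal over $J$, since this changes
neither $e$ nor the fact that $R$ is not smooth, as we now check.

Write $R=Q/I$, where $Q$ is a smooth local $k$-algebra and $I$ lies in the square of its maximal
ideal. Then $I\neq 0$, and $\Omega^1_{Q/k}$ is free of rank $e\geq\dim Q$. Let $N=I/I^2$. A basis
$\delta_1,\ldots,\delta_e$ of the derivations of $Q$ induces $R$-linear maps
$\delta_i\colon N\rightarrow R$, and $J=\sum_i\delta_i(N)$. After localizing $Q$ and $R$ at a
prime minimal over $J$, the ideal $I$ is still nonzero, since $Q$ is a domain. The module
$\Omega^1_{R/k}$ still needs $e$ generators, which exceeds the dimension of the proper closed
subscheme defined by $I$. So we may assume that $J$ is $\mfrak$-primary. Note that
$\dim R\leq e-1$.

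We claim that the basis can be chosen so that
$$J'=\sum_{i\geq 2}\delta_i(N)$$
is also $\mfrak$-primary. Choose $\delta_e,\delta_{e-1},\ldots,\delta_2$ successively among the
$k$-linear combinations of a fixed basis. At each step, consider the finitely many primes
$\qfrak\neq\mfrak$ minimal over the ideal generated so far. Since $J\not\subseteq\qfrak$, the
combinations $\delta$ with $\delta(N)\subseteq\qfrak$ form a proper subspace of $k^e$. As $k$ is
infinite, we can avoid these subspaces and the span of the derivations already chosen. Each step
lowers the dimension of the quotient ring until it reaches $0$, and there are $e-1\geq\dim R$
steps. This proves the claim. Complete to a basis with $\delta_1$, and put $B=R/J'$.

Let $F=\Omega^1_{Q/k}\otimes_QR$. By the transitivity triangle, $\L_{R/k}$ is represented by a
complex of free modules $\cdots\rightarrow L_2\rightarrow L_1\rightarrow F$ in which the cokernel
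of $L_2\rightarrow L_1$ is $N$. In degrees $2$, $1$, and $0$, its $e$th exterior power is
$$(\Lambda^{e-2}F\otimes\Sym^2L_1)\oplus(\Lambda^{e-1}F\otimes L_2)\rightarrow
\Lambda^{e-1}F\otimes L_1\rightarrow\Lambda^eF.$$
Therefore, $\H_1(\Lambda^e\L_{R/k})$ is the middle homology of
$$\bigoplus_{i<l}\Sym^2N\xrightarrow{\ \beta\ }N^{\oplus e}\xrightarrow{\ \alpha\ }R,\qquad
\alpha(g_1,\ldots,g_e)=\sum_i\delta_i(g_i).$$
For a product $gh$ in the summand $(i,l)$, the $i$th component of $\beta(gh)$ is
$\pm(\delta_l(g)h+\delta_l(h)g)$, the $l$th is $\mp(\delta_i(g)h+\delta_i(h)g)$, and the others
are zero. In particular, every element of the image of $\beta$ has first component in $J'N$.

Now consider the map
$$N/J'N=I\otimes_QB\rightarrow B$$
induced by $\delta_1$. Its image lies in $\mfrak B\neq B$. By Lemma~\ref{lem:length}, it cannot be
injective. So there is $g_1\in N\setminus J'N$ with $\delta_1(g_1)\in J'$. By the definition of
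$J'$, there are $g_2,\ldots,g_e\in N$ with $\alpha(g_1,\ldots,g_e)=0$. This cycle is not in the
image of $\beta$, because $g_1\notin J'N$.
\end{proof}

\section{Positive characteristic}\label{sec:charp}

In characteristic $p$, the relation $y\,\gamma_{pi+p-1}(y)=0$ allows the variables of degree $2$
to play the role which the exterior variables play in Lemma~\ref{lem:classical}. A variable of
degree $3$ then changes the parity.

\begin{theorem}\label{thm:charp}
Let $K\rightarrow R$ be a local algebra of prime characteristic $p$ whose closed fiber is not a
complete intersection, and let $M$ be a nonzero finitely generated $R$-module. Then
$\HH_n(R/K;M)\neq 0$ for $n=e+2(p-1)c+3+2pi$ and all $i\geq 0$.
\end{theorem}

\begin{proof}
Since $\Abar$ is not a complete intersection, there is a variable $z\in X_3$. Put
$$u=\omega\,\gamma_{pi+p-1}(y_1)\prod_{a=2}^c\gamma_{p-1}(y_a).$$
This is a cycle by Lemma~\ref{lem:classical}(b). It is annihilated by every $x_l$. It is also
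annihilated by every $y_a$, since $y\,\gamma_{r-1}(y)=r\,\gamma_r(y)$ vanishes when $p$ divides
$r$. Hence $u$ annihilates $C_2=\Lambda^2\oplus\Gamma^1$, and
$$\partial(uz)=\pm\,u\,\partial z=0.$$
The cycle $uz$ belongs to the monomial basis of $C_n$, so Lemma~\ref{lem:classical}(a) applies.
\end{proof}

\begin{corollary}\label{cor:parity}
Let $K\rightarrow R$ be a non-smooth local algebra of prime characteristic $p$. Exactly one of the
following holds.
\begin{enumerate}
\item[{\em (a)}] $\HH_n(R/K)\neq 0$ for all $n=e+2j$ and all $n=e+2(p-1)c+3+2pi$ with
$i,j\geq 0$. These include infinitely many integers of each parity.
\item[{\em (b)}] $c=1$, and $J$ is generated by a regular sequence of length $e$.
\end{enumerate}
If $K$ is a field, then {\em (a)} holds.
\end{corollary}

\begin{proof}
If the closed fiber is not a complete intersection, then $c\geq 2$, and (a) holds by
Lemma~\ref{lem:classical} and Theorem~\ref{thm:charp}. If it is a complete intersection, apply
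Theorem~\ref{thm:ci} with $M=R$.
\end{proof}

\end{document}
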